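\documentclass[a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathcal C}
\newcommand{\Cf}{\mathcal C_{\rm fin}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\St}{Star}
\DeclareMathOperator{\Me}{Mesh}

\title{On the forces that cable webs under tension can support\\ in the presence of obstacles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Which loadings can be carried by wires under tension that must stay inside a given region? For point forces in free space, Bouchitt\'e, Mattei, Milton and Seppecher showed that wires joining the loaded points always suffice. We extend their theorem to every compact region, every dimension and every loading measure: away from the loaded points and the reentrant points of the region, only straight wires ending at such points are needed. For a polygon with holes, with point forces anywhere, this gives an exact finite linear program and a web without crossings. In three dimensions we prove that no finite criterion of this kind exists. There is a fixed polygonal prism, with fixed terminal points, for which no algorithm decides whether a rational loading can be supported. The supported loadings form a cone that is not semialgebraic, and some of them require infinitely many wires.
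\end{abstract}

\section{Introduction}

A cable web is seldom free to occupy all of space. The same holds, with the sign of the stress reversed, for the struts that describe the equilibrium of masonry, which must remain within the walls and avoid the openings. We therefore ask: given a region $\Omega\subset\R^d$, $d\ge2$, and a system of forces, when are the forces supported by a web under tension that lies in $\Omega$?

For forces $f_1,\dots,f_N$ at points $x_1,\dots,x_N$ in free space, the answer is Theorem 1.1 of Bouchitt\'e, Mattei, Milton and Seppecher \cite{BMMS}, which extends a planar result of Milton \cite{Mi}. A web exists exactly when $\sum_i f_i\cdot u_i\ge0$ for all displacements such that $(u_i-u_j)\cdot(x_i-x_j)\ge0$ for every pair, and then the wires $[x_i,x_j]$ suffice. Obstacles were treated by Amendola, Mattei, Milton and Seppecher \cite{AMMS}, who obtained a linear program in the plane when the forces act at the vertices of a convex polygon. Its sequel \cite{AFF} leaves the three-dimensional obstacle problem open, and suggests nonlinear programming as one possible approach.

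Here we remove the restrictions on the region and on the forces, and we show that in three dimensions the problem has no algorithmic solution. We use the following terms.

\medskip\noindent
$\bullet$ \emph{Loading}: a finite $\R^d$-valued measure $F$ on the compact set $\Omega$. If $F=\sum_i f_i\delta_{x_i}$, the $x_i$ are the \emph{terminals}.

\noindent
$\bullet$ \emph{Web in $\Omega$}: a finite measure $\sigma$ on $\Omega$ with values in the positive semidefinite symmetric matrices. It \emph{supports} $F$ if $\nabla\cdot\sigma+F=0$ in $\R^d$. Equivalently, $\langle\sigma,e(u)\rangle=\langle F,u\rangle$ for all $u\in C^1(\R^d;\R^d)$, where $e(u)$ is the symmetric gradient. The obstacles exert no force.

\noindent
$\bullet$ \emph{Wire}: the web $\sigma^{xy}$ given by $\langle\sigma^{xy},\Psi\rangle=\int_0^1\Psi(x+t(y-x))[y-x,y-x]\,dt$, where $\Psi[a,b]=a\cdot\Psi b$. Its tension is $|x-y|$, and
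\begin{equation}\label{wire}
\langle\sigma^{xy},e(u)\rangle=(u(x)-u(y))\cdot(x-y).
\end{equation}
$\bullet$ \emph{Finite web}: a finite nonnegative combination of wires.

\noindent
$\bullet$ \emph{Reentrant set} $Q(\Omega)$: the closed set of those $x\in\Omega$ for which no closed ball centered at $x$ meets $\Omega$ in a convex set. For a polygon it consists of the reentrant corners, and for a polyhedron in $\R^3$ it lies in the edges.

\begin{theorem}\label{main}{\bf Existence of a web in a given region}\newline
Let $F$ be a loading on a compact set $\Omega\subset\R^d$, and let $S$ be compact with $\supp F\cup Q(\Omega)\subset S\subset\Omega$. The following are equivalent.
\begin{enumerate}
\item[(a)] Some web in $\Omega$ supports $F$.
\item[(b)] $\langle F,u\rangle\ge0$ for every $u\in C^1$ that satisfies $e(u)\ge0$ on $S$ and
\begin{equation}\label{vis}
(u(x)-u(y))\cdot(x-y)\ge0\quad\text{whenever }x,y\in S\text{ and }[x,y]\subset\Omega .
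\end{equation}
\item[(c)] $F$ is supported by a web
\begin{equation}\label{form}
\sigma=\sigma_0+\int\sigma^{xy}\,d\omega(x,y),
\end{equation}
where $\sigma_0$ is a web in $S$ and $\omega$ is a positive measure on the pairs of distinct points of $S$ whose open segment lies in $\Omega\setminus S$.
\end{enumerate}
If $\mathcal H^1(S)=0$, then $\sigma_0=0$. If $S$ is a finite union of points and segments, then $\sigma_0$ is an integrable tension along the segments. In both cases the requirement $e(u)\ge0$ on $S$ may be deleted from (b).
\end{theorem}

Taking for $\Omega$ a large ball and for $S$ the terminals gives Theorem 1.1 of \cite{BMMS}. In general $\sigma_0$ is needed, as one sees when $\Omega$ is a circle under a uniform outward load. In a polygon with point forces $S$ can be taken finite, and we obtain the following.

\begin{corollary}\label{plane}{\bf The planar obstacle problem}\newline
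Let $\Omega\subset\R^2$ be a finite union of closed convex polygons. Let $x_1,\dots,x_n\in\Omega$, $n\ge2$, be distinct points that include the terminals and $Q(\Omega)$, and put $f_i=0$ at the unloaded ones. A web in $\Omega$ supports the forces $f_i$ if and only if
\[
\sum_i f_i\cdot u_i\ge0\quad\text{for all }(u_i)\text{ with }(u_i-u_j)\cdot(x_i-x_j)\ge0\text{ whenever }[x_i,x_j]\subset\Omega .
\]
In that case they are supported by at most $2n-3$ wires $[x_i,x_j]\subset\Omega$ that meet only at their ends.
\end{corollary}

\begin{example}
Let $x_1,x_2,x_3$ form an equilateral triangle centered at $0$, let $y_k=-\rho x_k$ with $0<\rho<1/2$, and let $\Omega$ be the three-pointed star with these six vertices. No segment joining two of the $x_i$ lies in $\Omega$. Nevertheless the forces $(2-\rho)x_i$ at the $x_i$ are supported by
\[
\sum_{i\ne k}\sigma^{x_iy_k}+\frac{1-2\rho}{3\rho}\sum_{j<k}\sigma^{y_jy_k},
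\]
whose only internal nodes are the reentrant corners.
\end{example}

For a polyhedron, Theorem \ref{main} moves all nodes to the terminals and the edges. Our second theorem shows that the edges cannot in turn be replaced by finitely many points. By a \emph{polygon with holes} we mean a compact connected planar region bounded by finitely many disjoint simple closed polygonal curves.

\begin{theorem}\label{undec}{\bf The three-dimensional obstacle problem is undecidable}\newline
There are a polygon with holes $D$, a compact interval $I$ and terminals $x_1,\dots,x_N$ in the prism $\Omega=D\times I$, all given by rational coordinates, with the following properties. Let $\Cf\subset\CC\subset\R^{3N}$ be the cones of loadings at these terminals that are supported in $\Omega$ by a finite web and by an arbitrary web, respectively.
\begin{enumerate}
\item[(i)] No algorithm halts on every rational loading, accepts those in $\Cf$ and rejects those outside $\CC$. In particular, membership in either cone is undecidable.
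\item[(ii)] Neither cone is semialgebraic. Hence neither is described by finitely many polynomial inequalities, even with auxiliary variables.
\item[(iii)] Some rational loading is supported by a web in $\Omega$ but by no finite web in $\Omega$.
\end{enumerate}
\end{theorem}

Several ingredients come from earlier work. The duality between semidefinite stresses and monotone fields is found in Cavalletti and Westdickenberg \cite{CW}. The replacement of a star of wires by a complete mesh is Example 1.1 of \cite{BMMS}, and is used in \cite[Section 2]{AFF} to remove the internal nodes of a finite web in free space. The reading of a web as a reversible Markov chain appears in \cite{Az}. The functional that we maximize reduces, on planar wires, to weights used by Rote, Santos and Streinu \cite{RSS}. From their polytope Rote and Schulz \cite{RS} obtained noncrossing frameworks that resolve a load on a planar point set. Maximal locally convex functions on polygons \cite{AABK} are a related planar construction. The encoding of Post's correspondence problem by affine contractions follows Dube \cite{Du}.

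Section 2 proves Theorem \ref{main}, and Section 3 specializes it to the plane. Section 4 shows how obstacles can channel stress so that a web carries out a computation, and proves Theorem \ref{undec}.

\section{On the existence of a web in a given region}

Among the webs that support $F$ we shall select one that maximizes
\[
J(\sigma)=\langle\sigma,\Psi_0\rangle,\qquad \Psi_0(x)=|x|^2\,\mathrm{Id}-x\otimes x ,
\]
and show that it has the form \eqref{form}. Three notions are needed.

First, write $\sigma\preceq\sigma'$ if the two webs have the same divergence and
\begin{equation}\label{order}
|\langle\sigma'-\sigma,\Psi\rangle|\le\|D^2\Psi\|\,\bigl(J(\sigma')-J(\sigma)\bigr)
\quad\text{for all symmetric }\Psi\in C_c^\infty ,
\end{equation}
where $\|D^2\Psi\|$ is the supremum of $|\partial_a\partial_b\Psi(x)[v,w]|$ over all $x$ and all unit vectors $a,b,v,w$. This relation is transitive. It is preserved by sums, by integrals, and by weak limits of webs in a fixed compact set. It implies $J(\sigma)\le J(\sigma')$, with equality only if $\sigma=\sigma'$.

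Second, a compactly supported probability measure $P$ with barycenter $x$ defines two webs,
\[
\St(P)=\int\sigma^{xy}\,dP(y),\qquad \Me(P)=\frac12\iint\sigma^{yy'}\,dP(y)\,dP(y').
\]

Third, a \emph{lift} of $\sigma$ is a positive measure $\Lambda$ on $\R^d\times\mathbb S^{d-1}$, even in the second variable, such that $\langle\sigma,\Psi\rangle=\int\Psi(x)[v,v]\,d\Lambda(x,v)$. Every web has a lift, by spectral decomposition, and a web of rank one almost everywhere has only one. A lift is \emph{straight} in an open set $G$ if
\begin{equation}\label{straight}
\int v\cdot\nabla_x\varphi\,d\Lambda=0\quad\text{for all }\varphi\in C^1_c(G\times\mathbb S^{d-1}).
\end{equation}
It is then invariant under the motion $(x,v)\mapsto(x+tv,v)$ as long as the motion stays over $G$.

\subsection{Proof of Theorem \ref{main}}

\begin{proof}
By \eqref{wire}, (c) implies (b). Assume (b). A field with $e(u)\ge0$ on $\Omega$ satisfies \eqref{vis}, so
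\begin{equation}\label{dual}
\langle F,u\rangle\ge0\quad\text{for all }u\in C^1\text{ with }e(u)\ge0\text{ on }\Omega .
\end{equation}
Thus $e(u)|_\Omega\mapsto\langle F,u\rangle$ is a well defined positive functional on a space of continuous symmetric fields. That space contains $\mathrm{Id}$, an interior point of the positive cone. By the Hahn--Banach theorem the functional has a positive extension, which is a web supporting $F$. This proves (a), and also shows that (a) is equivalent to \eqref{dual}.

Assume (a). All webs supporting $F$ have total trace $\langle F,x\rangle$, so those in $\Omega$ form a weakly compact set. Let $\sigma$ maximize $J$ on it.

\medskip\noindent{\bf Step 1: $\sigma$ is locally straight.}
Given $p\in\Omega\setminus S$, choose an open ball $B$ centered at $p$, disjoint from $S$, such that $C=\Omega\cap\overline B$ is convex. The restriction $\tau$ of $\sigma$ to $B$ is divergence free in $B$. Lemma \ref{straighten} below gives a web $\tau'\succeq\tau$ in $C$ with a lift $\Lambda$ that is straight in $B$. The web $\sigma-\tau+\tau'$ lies in $\Omega$ and supports $F$. Hence $J(\tau')\le J(\tau)$, and so $\tau'=\tau$.

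\medskip\noindent{\bf Step 2: $\sigma$ has rank one outside $S$.}
Let $B$ have radius $2h$, and let $B'$ be the concentric ball of radius $h$. Disintegrate $\Lambda=\mu(dx)\Lambda_x(dv)$, and let $P_x$ be the image of the probability $\Lambda_x$ under $v\mapsto x+hv$. Its barycenter is $x$. For $0\le t\le h$, the image of $\Lambda|_{B'\times\mathbb S^{d-1}}$ under $(x,v)\mapsto(x+tv,v)$ is at most $\Lambda$. So $P_x$ is carried by $C$ for almost all $x\in B'$, and averaging over $t$ gives
\[
h^{-2}\int_{B'}\St(P_x)\,d\mu(x)\le\tau .
\]
Replace these stars by their meshes, which lie in $C$. By Lemma \ref{starmesh} below, the loading is unchanged and $J$ increases by
\[
\frac{h^2}{2}\int_{B'}\iint|v\wedge v'|^2\,d\Lambda_x(v)\,d\Lambda_x(v')\,d\mu(x).
\]
This quantity must vanish, so $\sigma$ has rank one in $B'$. By uniqueness of the lift, the local lifts fit together into a lift $\Lambda$ of $\sigma|_{\R^d\setminus S}$ that is straight in $\R^d\setminus S$.

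\medskip\noindent{\bf Step 3: decomposition into wires.}
Disintegrate $\Lambda$ with respect to the oriented line $(x-(x\cdot v)v,v)$. In \eqref{straight} we may multiply $\varphi$ by any smooth function of this line. Letting $\varphi$ run through a countable dense family, we find that on almost every line the conditional measure has zero derivative outside $S$. It is thus a constant multiple of length on each component of the line minus $S$. A component with a nonzero constant lies in $\Omega$, so it is bounded and has both ends in $S$.

Let $a(x,v)$ and $b(x,v)$ be the ends of the component containing $x$, and let $\omega$ be the image of $|a-b|^{-2}\Lambda$ under $(a,b)$. Since $|a-b|^{-2}\sigma^{ab}$ is $v\otimes v$ times the uniform probability on $[a,b]$, we obtain \eqref{form} with $\sigma_0=\sigma|_S$.

\medskip\noindent{\bf Step 4: the term $\sigma_0$.}
Let $\sigma$ be any web supporting $F$, let $n$ be a unit vector, and let $E\subset\R$ be compact and Lebesgue null. Take continuous compactly supported functions $\chi_k\downarrow1_E$ and test with $u_k(x)=n\int_0^{x\cdot n}\chi_k$. As $u_k\to0$ uniformly, the measure $\sigma[n,n]$ vanishes on $\{x\cdot n\in E\}$.

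If $\mathcal H^1(S)=0$, the projections of $S$ on the axes are null, so $\sigma_0=0$. On a segment, taking $n$ normal to it shows that $\sigma$ is tangential, and taking $n$ along it shows that $\sigma$ is absolutely continuous with respect to length. On a segment of $S$ the tangential component of $e(u)$ is nonnegative by \eqref{vis}. So in both cases (c) gives $\langle F,u\rangle\ge0$ under \eqref{vis} alone.
\end{proof}

\subsection{Stars and meshes}

It remains to establish the two lemmas used above.

\begin{lemma}\label{starmesh}{\bf Star--mesh lemma}\newline
If $P$ has barycenter $x$, then $\St(P)\preceq\Me(P)$ and
\[
J(\Me(P))-J(\St(P))=\frac12\iint|(y-x)\wedge(y'-x)|^2\,dP(y)\,dP(y').
\]
\end{lemma}

\begin{proof}
By \eqref{wire}, both webs take the value $\int u(y)\cdot(y-x)\,dP(y)$ on $e(u)$, so their divergences agree.

Let $\Psi$ be smooth and symmetric, and put $\xi=y-x$, $\eta=y'-x$. Denote by $\psi_{11},\psi_{12},\psi_{22}$ the values of $\Psi[\xi,\xi]$, $\Psi[\xi,\eta]$, $\Psi[\eta,\eta]$ at $x+s\xi+t\eta$, and set
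\[
R=\partial_t^2\psi_{11}+\partial_s^2\psi_{22}-2\partial_s\partial_t\psi_{12}.
\]
Integration by parts on the triangle $\Delta=\{s,t\ge0,\ s+t\le1\}$ gives
\begin{align*}
\int_\Delta(1-s-t)R={}&\langle\sigma^{yy'}-\sigma^{xy}-\sigma^{xy'},\Psi\rangle
+\int_0^1(1-s)(2\partial_s\psi_{12}-\partial_t\psi_{11})(s,0)\,ds\\
&+\int_0^1\bigl(2\psi_{12}-(1-t)\partial_s\psi_{22}\bigr)(0,t)\,dt .
\end{align*}
The last two integrals are linear in $\eta$ and in $\xi$, respectively, so their averages vanish. Therefore
\[
\langle\Me(P)-\St(P),\Psi\rangle=\frac12\iint\Bigl(\int_\Delta(1-s-t)R\Bigr)dP\,dP .
\]
At a fixed point of space, $R=\partial_\eta^2\Psi[\xi,\xi]+\partial_\xi^2\Psi[\eta,\eta]-2\partial_\xi\partial_\eta\Psi[\xi,\eta]$ is unchanged when a multiple of $\xi$ is added to $\eta$. Reducing to $\eta\perp\xi$, we find $|R|\le4\|D^2\Psi\|\,|\xi\wedge\eta|^2$ in general, and $R=6|\xi\wedge\eta|^2$ for $\Psi=\Psi_0$. Since $\int_\Delta(1-s-t)=1/6$, both claims follow.
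\end{proof}

\begin{lemma}\label{straighten}{\bf Straightening lemma}\newline
Let $\tau$ be a web in a compact convex set $C$, divergence free in an open ball $B$. Then some web $\tau'\succeq\tau$ in $C$ has a lift that is straight in $B$.
\end{lemma}

\begin{proof}
Let $\tau_\varepsilon$ be the convolution of $\tau$ with the uniform probability on the ball of radius $\varepsilon$. It lies in the closed $\varepsilon$-neighborhood $C_\varepsilon$ of $C$. It is divergence free in the ball $G$ obtained by reducing the radius of $B$ by $\varepsilon$. For a unit vector $v$,
\[
v\otimes v\,1_{\{|x|<\varepsilon\}}\,dx=\int_{y\perp v,\ |y|<\varepsilon}\sigma^{y-\ell v,\,y+\ell v}\,\frac{dy}{2\ell},
\qquad \ell=\sqrt{\varepsilon^2-|y|^2},
\]
and $1/\ell$ is integrable. Integrating against a lift of $\tau$, we get $\tau_\varepsilon=\sigma(\omega):=\frac12\int\sigma^{xy}d\omega$ for a finite symmetric positive measure $\omega$ on $C_\varepsilon^2$.

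Among all finite symmetric positive measures $\omega$ on $C_\varepsilon^2$ with $\sigma(\omega)\succeq\tau_\varepsilon$, choose one of least mass, which exists by weak compactness. Disintegrate it as $m(dx)P_x(dy)$. Its loading is $\bigl(\int(x-y)\,dP_x(y)\bigr)m(dx)$, so $P_x$ has barycenter $x$ for $m$-almost every $x\in G$. The measure
\[
\omega'=\Bigl(1-\tfrac12 1_G(x)-\tfrac12 1_G(y)\Bigr)\omega+\frac12\int_GP_x\otimes P_x\,dm(x)
\]
is symmetric and positive, and $\sigma(\omega')-\sigma(\omega)=\frac12\int_G(\Me(P_x)-\St(P_x))\,dm$. By Lemma \ref{starmesh} it is a competitor. Its mass is smaller by $m(G)/2$, so $m(G)=0$.

The wires of $\sigma(\omega)$ thus have no end in $G$, and the lift given by their directions is straight in $G$. Its mass is the total trace of $\tau$, because the total trace is preserved by convolution and is determined by the divergence. A weak limit of these lifts as $\varepsilon\to0$ defines the required web $\tau'$.
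\end{proof}

\section{Theorem \ref{main} in two dimensions}

If $\Omega$ is a finite union of convex polytopes, then $Q(\Omega)$ lies in the $(d-2)$-skeleton of any triangulation. Indeed, near any other of its points $\Omega$ coincides with a hyperplane, a half-space or the whole space. In the plane $Q(\Omega)$ is therefore finite.

\begin{proof}[Proof of Corollary \ref{plane}]
Take $S=\{x_1,\dots,x_n\}$. Any displacements $u_i$ extend to a smooth field, so the criterion is that of Theorem \ref{main}.

Suppose it holds. By the proof of that theorem, the maximum of $J$ over all webs in $\Omega$ supporting the forces is the value of the linear program
\begin{equation}\label{LP}
\max\Bigl\{\sum_{\{i,j\}}\omega_{ij}\det(x_i,x_j)^2\ :\ \omega_{ij}=\omega_{ji}\ge0,\quad\sum_j\omega_{ij}(x_i-x_j)=f_i\ \text{ for all }i\Bigr\}.
\end{equation}
Here $\{i,j\}$ runs over the pairs whose open segment lies in $\Omega\setminus S$. Choose an optimal vertex of the feasible polytope. The loadings of its wires are linearly independent and have zero resultant and torque, so there are at most $2n-3$ wires.

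Apart from common ends, two of these wires could meet only by crossing at a point outside $S$. Since $\Omega$ is convex near that point, we could replace four short arms of the crossing by their mesh. By Lemma \ref{starmesh} this would increase $J$, which is impossible.
\end{proof}

The forces enter the constraints of \eqref{LP} linearly. Reactive supports and load multipliers, as in \cite{AMMS,AFF}, can thus be included by treating them as further unknowns.

\section{Channeling stresses with obstacles in three dimensions}

We write points of $\R^3$ as $(x,z)$, with $x\in\R^2$ and height $z$. We first confine the web to vertical sheets. We then show that one linear equation on the loading forces each wire to rise or fall according to a prescribed rule. The height of a wire will store an infinite word, whose letters are read one at a time as the stress passes from sheet to sheet. All constants in the construction are rational.

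\subsection{Confining the web to vertical sheets}

\begin{lemma}\label{confine}{\bf Confinement lemma}\newline
Let $\Gamma\subset\R^2$ be a connected finite union of segments with rational ends. There is a polygon with holes $D\supset\Gamma$, with rational vertices, such that for any compact interval $I$, every web in $D\times I$ supporting point forces above the ends of the segments lies in $\Gamma\times I$.
\end{lemma}

\begin{proof}
Regard $\Gamma$ as a plane graph whose vertices include the ends and the crossing points. Around the middle third of each edge choose an open rectangle, having the edge as an axis, whose closure misses the other edges. Start from $D_0=\Gamma+[-\varepsilon,\varepsilon]^2$ with $\varepsilon$ small. A \emph{notch} is a thin open triangle of size $O(\varepsilon)$ whose closure meets $\Gamma$ only at its tip and whose base is outside $D_0$. Obtain $D$ by removing notches with disjoint closures: one with its tip at each vertex, and four in each rectangle, with tips $t_1<t_2<t_3<t_4$ along the edge, coming alternately from its two sides.

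Let $\sigma$ be a web as in the statement. Projecting its horizontal $2\times2$ block to the plane gives a web $\bar\sigma$ in $D$ that is loaded only at vertices.

In a rectangle, $\bar\sigma$ is the cofactor matrix of the Hessian of a convex Airy function $\phi$. On the two components $O_\pm$ of the rectangle minus $D$, the function $\phi$ equals affine functions $\ell_\pm$. By convexity $\phi\ge\ell_\pm$ everywhere, with equality on the convex hull of $O_\pm$. Hence $\ell_+-\ell_-$ has weakly alternating signs at the four tips, and so it vanishes along the edge. The two convex hulls fill the two sides of the rectangle between $t_2$ and $t_3$. There $\bar\sigma$ is a single wire along the edge.

Cut $D$ across each edge between $t_2$ and $t_3$. Consider the piece containing a given vertex, which we take as origin. The restriction of $\bar\sigma$ to this piece is loaded by radial forces at the cuts and by a force at the origin. Because of the notch at the origin the piece misses an open sector, so the polar angle $\vartheta$ has a smooth branch on it. Test with $u=\vartheta x^\perp$, cut off near the origin; the cutoff is removed by dominated convergence. The forces do no work and $e(u)=x^\perp\otimes x^\perp/|x|^2$, so $\bar\sigma$ is radial. Next test in the same way with $u=\psi(\vartheta)x$, where the smooth function $\psi\ge0$ vanishes exactly in the directions of the edges. Again no work is done, and the radial component of $e(u)$ is $\psi$. Thus $\bar\sigma$ lies in $\Gamma$.

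By semidefiniteness, only the entry $\sigma_{33}$ can be nonzero outside $\Gamma\times\R$. There it satisfies $\partial_z\sigma_{33}=0$ and has bounded support, so it vanishes.
\end{proof}

\subsection{Prescribing the slopes of the wires}

A \emph{circuit} is a finite connected graph drawn in the plane with straight edges, whose union we call $\Gamma$. The drawing is in \emph{general position}: the vertices are distinct, none is interior to an edge, and no point is interior to three edges. It carries the following data.

\medskip\noindent
$\bullet$ The vertices are \emph{anchors} or \emph{stations}. An anchor $p$ has a height $z_p$ and a single neighbor, which is a station. The terminals are the points $(p,z_p)$.

\noindent
$\bullet$ Every edge has an end that is an anchor or a \emph{relay}. A relay is a station with exactly three edges, pairwise nonparallel, one of which leads to an anchor.

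\noindent
$\bullet$ For each station $a$ and each neighbor $b$, an affine function $g_{ab}$ is given. If $b$ is an anchor, $g_{ab}\equiv z_b$. If $b$ is a station, $g_{ab}$ has positive slope and $g_{ba}=g_{ab}^{-1}$. For some affine $\xi_a:\R\to\R^2$,
\begin{equation}\label{coplanar}
g_{ab}(z)-z=\xi_a(z)\cdot(b-a)\quad\text{for all neighbors $b$ of $a$}.
\end{equation}

A \emph{flow} is a family of compactly supported finite positive measures $\mu_{ab}$ on $\R$, indexed like the $g_{ab}$, such that
\begin{equation}\label{flow}
\sum_b(b-a)\,\mu_{ab}=0\ \text{ at each station},\qquad
\mu_{ba}=(g_{ab})_\#\mu_{ab}\ \text{ for adjacent stations}.
\end{equation}
A flow defines a web: over each edge $ab$ take the wires from $(a,z)$ to $(b,g_{ab}(z))$, weighted by $\mu_{ab}(dz)$. Over each station the horizontal forces balance by \eqref{flow}, and then the vertical ones balance by \eqref{coplanar}. So this web supports the forces $f_p=\int(p-a,z_p-z)\,d\mu_{ap}(z)$ at the terminals. We write $\|\mu\|$ for total mass.

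\begin{lemma}\label{tight}
For each circuit there are rational linear forms $L$ and $m_{ab}$ on the loadings at its terminals such that:
\begin{enumerate}
\item[(a)] the loading $F$ of a flow satisfies $L(F)=0$ and $m_{ab}(F)=\|\mu_{ab}\|$;
\item[(b)] if a web in $\Gamma\times I$ supports $F$ and $L(F)=0$, then some flow satisfies $\|\mu_{ab}\|=m_{ab}(F)$.
\end{enumerate}
Here $I$ is any compact interval containing the heights of the anchors.
\end{lemma}

\begin{proof}
Let $F$ be supported in $\Gamma\times I$. Apply Theorem \ref{main} with $S=Y\times I$, where $Y$ consists of the vertices and the crossing points. Then $\sigma_0$ is a vertical tension. Each wire projects onto a piece of an edge between consecutive points of $Y$, and the wires over one piece are described by a finite measure on pairs of heights. Multiplied by the length of the piece, this measure gives their horizontal tensions.

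The two edges at a crossing have independent directions. Horizontal balance there says that, for each of them, the horizontal tension has the same distribution in height on both sides. For an edge $ab$ of length $\ell$, cut into pieces of lengths $\ell_1,\dots,\ell_k$, we can therefore glue the tension measures along their common marginals into a measure on sequences $(z_0,\dots,z_k)$. Let $\ell\,\omega_{ab}$ be its marginal on $(z_0,z_k)$, and let $\mu_{ab},\mu_{ba}$ be the marginals of $\omega_{ab}$.

Horizontal balance at the stations gives the first equation of \eqref{flow}. At an anchor it shows that $\mu_{pa}$ is concentrated at $z_p$ and that the horizontal part of $f_p$ is $\|\mu_{pa}\|(p-a)$. At a relay the three masses are fixed multiples of the mass on the anchor edge. So every $\|\mu_{ab}\|$ is a fixed linear form $m_{ab}(F)$.

Test equilibrium with $u=(0,0,z)$. Since $\sum_j(z_j-z_{j-1})^2/\ell_j\ge(z_k-z_0)^2/\ell$, we get
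\begin{equation}\label{energy}
\sum_p f_{p,3}\,z_p\ \ge\ \sum_{\text{edges}}\int(z-z')^2\,d\omega_{ab}(z,z').
\end{equation}
We now use the potentials of one-dimensional quadratic optimal transport, $\phi_{ab}(z)=2\int_0^z(t-g_{ab}(t))\,dt$. For adjacent stations, expansion of the squares gives
\[
(z-z')^2=\frac{(z'-g_{ab}(z))^2}{g_{ab}'}+\phi_{ab}(z)+\phi_{ba}(z')+c_{ab}
\]
with a constant $c_{ab}$. For an anchor, $(z-z_p)^2=\phi_{ap}(z)+c_{ap}$. By \eqref{coplanar} and the first equation of \eqref{flow}, $\sum_b\int\phi_{ab}\,d\mu_{ab}=0$ at each station. Hence \eqref{energy} becomes
\[
L(F):=\sum_pf_{p,3}\,z_p-\sum_{\text{edges}}c_{ab}\,m_{ab}(F)\ \ge\
\sum_{\substack{\text{edges between}\\ \text{stations}}}\int\frac{(z'-g_{ab}(z))^2}{g'_{ab}}\,d\omega_{ab}.
\]
If $L(F)=0$, each $\omega_{ab}$ lies on the graph of $g_{ab}$, and the $\mu_{ab}$ form a flow. This proves (b). For the web of a flow, \eqref{energy} is an equality and the last integrals vanish, which proves (a).
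\end{proof}

\subsection{Junctions and links}\label{parts}

We assemble circuits from the following parts.

\medskip\noindent{\bf Junctions.}
A junction is a station $a$ whose neighbors are points $a+\delta v$, with $\delta>0$ small, and
\[
g_{a,a+\delta v}(z)=\theta(v)z,\qquad\theta(v)=1+\tfrac12v_1+v_2 .
\]
Condition \eqref{coplanar} holds. We use two kinds.

A \emph{switch} has \emph{inputs} at $v=(-1,t)$ and \emph{outputs} at $v=(1,t)$, for distinct values $t\in(0,\frac14]$, and an anchor of height $0$ at $v=(0,-1)$. Balance says that the sum of the input measures equals the sum of the output measures, and it determines a positive measure on the anchor edge.

A \emph{fork} has one input at $(-1,0)$ and two outputs at $(1,\pm\frac14)$. Balance says that each output measure is half the input measure.

All these measures are taken at $a$. Note that $\theta\in[\frac12,\frac34]$ at inputs and $\theta\in[\frac54,\frac74]$ at outputs.

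\medskip\noindent{\bf Links.}
Let $r,r'$ be inputs or outputs of distinct junctions $a,a'$, with factors $\theta,\theta'$. Let $\gamma>0$, and let $T$ be affine with slope $\lambda>0$. A link will enforce exactly the relation
\begin{equation}\label{link}
\mu_{a'r'}=\gamma\,T_\#\mu_{ar}.
\end{equation}
Choose a new point $y$ and form the path $(a_0,\dots,a_4)=(a,r,y,r',a')$. Assign to it the heights
\[
(h_0,\dots,h_4)(z)=\bigl(z,\ \theta z,\ s_2z,\ \theta'T(z),\ T(z)\bigr),
\]
and call their slopes $s_j$. Put $\kappa_1=1$ and $\kappa_4=\gamma$. We need positive $s_2,\kappa_2,\kappa_3$ for which the numbers $\chi_j=\kappa_j(s_j-s_{j-1})$, $j=1,\dots,4$, increase strictly. They exist in two cases.
\begin{itemize}
\item $r$ is an output, $r'$ is an input, $\lambda\ge4$ and $\gamma\lambda\ge4$. Then $s_1<s_3$ and $0<\chi_1<\chi_4$. Take $s_2\in(s_1,s_3)$ and adjust $\kappa_2,\kappa_3$.
\item Both are inputs, $\gamma=1$ and $T(z)=z$. Then $\chi_1<0<\chi_4$. Take $s_2=1/4$ and $\kappa_2,\kappa_3$ small.
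\end{itemize}
Write $X_j=(a_j,h_j(z))$. For $j=1,2,3$ put $\kappa'_j=(\chi_{j+1}-\chi_j)/s_j>0$, and define $P_j\in\R^3$ by
\begin{equation}\label{relay}
\kappa_j(X_{j-1}-X_j)+\kappa_{j+1}(X_{j+1}-X_j)+\kappa'_j(P_j-X_j)=0 .
\end{equation}
The choice of $\kappa_j'$ makes $P_j$ independent of $z$. Attach to $a_j$ an anchor $p_j$ with terminal $P_j$, and set $g_{a_ja_{j\pm1}}=h_{j\pm1}\circ h_j^{-1}$.

If $y$ is off the lines $ar$, $rr'$ and $r'a'$, then $a_1,a_2,a_3$ are relays. By \eqref{relay} the three wires at each of them lie in a nonvertical plane, which is \eqref{coplanar}. Balance at $a_j$ says that its three measures are in the ratio $\kappa_j:\kappa_{j+1}:\kappa_j'$. So the flow equations along the link reduce to \eqref{link}.

\medskip\noindent{\bf General position.}
Any finite pattern of junctions and links, in which each input and output is used once, can be drawn in general position. Place the junctions at distinct points. When $\delta=0$ and $y$ is off the line $aa'$, the five edges $p_1r$, $ry$, $yp_2$, $yr'$, $r'p_3$ of a link meet only at common ends. This persists for small $\delta$ and for $y$ in a small disc. Fix such a $\delta$ for all links, small enough that the junctions are disjoint, and add the links one at a time.

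Each new vertex is an invertible affine function of $y$. Each new edge lies on the line through a new vertex and a fixed point that is not interior to the edge: this is $r$, $r'$ or, for $yp_2$, a point between $r$ and $r'$. So for $y$ outside finitely many lines, no new vertex lies on an old edge, and no old vertex or crossing is interior to a new edge. Choose such a rational $y$.

\medskip\noindent{\bf Distributors.}
Let an output carry a measure $\mu$, and let $\gamma_1,\dots,\gamma_k>0$ be given. For every affine $T$ of large enough slope, we can make $k$ given inputs receive $\gamma_1T_\#\mu,\dots,\gamma_kT_\#\mu$. Link the output to a new switch with one input and one output, and follow it by a tree of $k-1$ forks. Use factor $1$ and the map $z\mapsto4z$ in all these links. If the $l$-th free output lies behind $j$ forks, link it to the $l$-th input with factor $2^j\gamma_l$ and the map $z\mapsto T(4^{-j-1}z)$. Owing to the extra switch, the given inputs may belong to the same junction as the given output.

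\subsection{A web that reads infinite words}

Fix \emph{tiles} $(\alpha_i,\beta_i)$, $1\le i\le m$, which are pairs of nonempty strings in the digits $1,\dots,K$. For an infinite word $w=w_1w_2\cdots$ in the letters $1,\dots,m$, define in base $10K$
\[
U(w)=0.\alpha_{w_1}\alpha_{w_2}\cdots,\qquad V(w)=0.\beta_{w_1}\beta_{w_2}\cdots,\qquad
\Phi=(U,V,U^2,V^2,UV).
\]
Call $w$ a \emph{match} if the two infinite strings coincide, which is equivalent to $U(w)=V(w)$.

The number $U(iw)$ is an affine function of $U(w)$, with constant term in $(0,\frac19]$ and slope in $(0,\frac1{10}]$. The same holds for $V$. Hence
\begin{equation}\label{rec}
\Phi(iw)=b_i+A_i\Phi(w),
\end{equation}
where the $b_i$ are rational vectors and the $A_i$ are nonnegative rational $5\times5$ matrices with row sums in $(0,\frac1{10}]$.

\begin{lemma}\label{words}
There are a rational prism $D\times I$, rational terminals, loadings $F(w)$ and rational linear forms $L$ and $M=(M_0,\dots,M_5)$ with the following properties, where $\CC$ and $\Cf$ are the cones of this prism.
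\begin{enumerate}
\item[(a)] $F(w)\in\CC$, $L(F(w))=0$ and $M(F(w))=(1,\Phi(w))$.
\item[(b)] If $w$ is eventually periodic, then $F(w)$ lies in $\Cf$, is rational, and can be computed from $w$.
\item[(c)] For a constant $c$, $|F(w)-F(w')|\le c\,4^{-k}$ whenever $w$ and $w'$ share their first $k$ letters.
\item[(d)] If $F\in\CC$ and $L(F)=0$, then $M(F)=\int(1,\Phi)\,d\nu$ for a positive measure $\nu$ on infinite words.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\lambda>m+3$ be a large integer. Put $T_i(z)=\lambda z-i$ and $\zeta(w)=\sum_nw_n\lambda^{-n}$. Then $\zeta$ is a homeomorphism onto its image, and $T_i(\zeta(iw))=\zeta(w)$.

Take $25$ switches $(j,q)$, $1\le j,q\le5$, each with outputs numbered $1,\dots,m$ and with as many inputs as are needed below. By a distributor with map $T_i$, connect output $i$ of $(j,q')$ to an input of each $(j,q)$ with $A_i(q',q)>0$, using the factor $A_i(q',q)$.

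Take two more switches, each with one input and one output, and link their inputs to each other. Their outputs carry one and the same measure, which is otherwise free. Using factor $1$ and the map $z\mapsto\lambda z$, distribute the first output to $(1,1)$ and the second to $(2,2),\dots,(5,5)$. These five switches then receive a common measure $\nu$.

The graph is connected, because \eqref{rec} couples $U^2$ to $U$, $V^2$ to $V$, and $UV$ to both. By Section \ref{parts} we obtain a circuit. Its flows correspond to the compactly supported positive solutions of
\begin{equation}\label{system}
\sum_i\mu^j_{q,i}=\delta_{jq}\,\nu+\sum_{q',i}A_i(q',q)\,(T_i)_\#\mu^j_{q',i},
\end{equation}
where $\mu^j_{q,i}$ is the measure at output $i$ of $(j,q)$.

Consider any such solution, and let $z\in\supp\mu^j_{q,i}$. No row of $A_i$ is zero, so $T_i(z)$ lies in the support of another of these measures. Iterating, we find a word $w$ with $w_1=i$ for which $T_{w_n}\circ\dots\circ T_{w_1}(z)$ stays bounded. This forces $z=\zeta(w)$. We may thus regard $\nu$ as a measure on words, and $\mu^j_{q,i}$ as a measure on words beginning with $i$. Integrate $\Phi_q$ against \eqref{system}, sum over $q$, and apply \eqref{rec} on the left. The terms containing $A_i$ cancel, leaving
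\begin{equation}\label{moment}
\sum_{q,i}b_i(q)\,\|\mu^j_{q,i}\|=\int\Phi_j\,d\nu .
\end{equation}
Take $L$ from Lemma \ref{tight}. Define $M_j$ as the left side of \eqref{moment} and $M_0$ as $\|\nu\|$, with each mass replaced by its linear form $m_{ab}$.

For a word $w$, a solution of \eqref{system} is
\[
\nu=\delta_{\zeta(w)},\qquad
\mu^j_{q,i}=\sum_{n\ge0:\ w_{n+1}=i}(A_{w_1}\cdots A_{w_n})(j,q)\;\delta_{\zeta(w_{n+1}w_{n+2}\cdots)} .
\]
Let $F(w)$ be the loading of this flow. The heights that occur are bounded independently of $w$. Choose $I$ to contain them and the heights of the anchors, and take $D$ from Lemma \ref{confine}. Then (a) and (d) follow from Lemmas \ref{confine} and \ref{tight} and from \eqref{moment}.

The loading $F(w)$ is a fixed rational linear function of the masses and first moments of the displayed measures. If $w$ is eventually periodic, these measures have finitely many atoms, at rational heights, and their weights are sums of rational matrix geometric series. This gives (b). Finally, the $n$-th weight is at most $10^{-n}$. If two words share $k$ letters, their terms with $n<k$ have the same weights and have heights differing by $O(\lambda^{n-k})$. This gives (c).
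\end{proof}

\subsection{Proof of Theorem \ref{undec}}

We use two classical facts. There are disjoint recursively enumerable sets $N_+,N_-$ of positive integers such that no decidable set contains $N_+$ and misses $N_-$ \cite{Ro}; both are necessarily infinite. Also, the first-order theory of the real field is decidable, and projections of semialgebraic sets are semialgebraic \cite{Ta}.

\begin{proof}
{\bf Step 1: the tiles.}
Take a Turing machine that first writes an integer $n$ of its choice in unary and then runs deterministically. It enters a cycle of configurations if $n\in N_+$, and it halts if $n\in N_-$.

We use the standard simulation of a machine by tiles (compare \cite[Section 5.2]{Si}). A configuration is a string with exactly one state symbol, terminated by $\#$. A move is a rule $l\to r$ that rewrites a short substring containing the state symbol; $\#$ occurs in a rule only as the last symbol of both sides. With $c_0$ the initial configuration and $\star$ a new symbol, the tiles are
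\[
(\star,\star c_0),\qquad (l,r)\ \text{ for each rule},\qquad (s,s)\ \text{ for each tape symbol $s$ and for }s=\# .
\]
Identify the symbols with the digits $1,\dots,K$.

A match whose string begins with $\star$ starts with the first tile, after which the second string is ahead by $c_0$. Whenever it is ahead by a configuration, the first components of the next tiles must spell that configuration. Exactly one of these tiles is a rule, so their second components spell a successor. The strings of these matches are thus exactly the strings $\star c_0c_1c_2\cdots$ of infinite runs.

Let $\pi_n$ be the initial string of the run that chooses $n$, up to and including its first deterministic configuration. If $n\in N_-$, no match has a string beginning with $\pi_n$. If $n\in N_+$, an eventually periodic match $w^n$ has such a string, and its letters are produced by running the machine. Take the prism and the terminals that Lemma \ref{words} gives for these tiles.

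\medskip\noindent{\bf Step 2: linear forms that detect $n$.}
Let $t_n=0.\pi_n$ and $t_n'=t_n+(10K)^{-|\pi_n|}$. The expansion of $U(w)$ begins with $\pi_n$ exactly when $t_n<U(w)<t_n'$, and in that case
\[
(U(w)-t_n)(t_n'-U(w))\ge\rho_n:=(t_n'-t_n)^2/(20K).
\]
Put $L'=M_3+M_4-2M_5$ and $\ell_n=-M_3+(t_n+t_n')M_1-t_nt_n'M_0$. For $n\in N_+$ we have $\ell_n(F(w^n))\ge\rho_n$.

If $F\in\CC$ and $L(F)=L'(F)=0$, the measure in Lemma \ref{words}(d) satisfies $\int(U-V)^2d\nu=0$, so it is carried by matches. Since $\ell_n(F)=\int(U-t_n)(t_n'-U)\,d\nu$, it follows that
\begin{equation}\label{no}
F\in\CC,\quad L(F)=L'(F)=0,\quad n\in N_-\quad\Longrightarrow\quad\ell_n(F)\le0 .
\end{equation}

\medskip\noindent{\bf Step 3: undecidability.}
A run of bounded length determines $F(w^n)$ only approximately, so we add a small loading that absorbs the error. Let $E$ be the span of the $F(w)$ over all eventually periodic matches $w$. The forms $L$ and $L'$ vanish on $E$. Choose a basis of $E$ among these loadings, let $G$ be its sum, and let $\Pi$ be a rational projection onto $E$. There is a rational $\eta>0$ such that, for $|H|\le\eta$, the vector $G+\Pi H$ has nonnegative coordinates in this basis and hence lies in $\Cf$. The data $G,\Pi,\eta$, and an integer bound for $c$, are finitely many rational numbers independent of $n$. They can be built into an algorithm.

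Suppose that an algorithm as in (i) exists. Given $n$, proceed as follows.
\begin{enumerate}
\item Compute a rational $\varepsilon>0$ with $\varepsilon|\ell_n(G+\Pi H)|<\rho_n$ for all $|H|\le\eta$, and an integer $k$ with $c\,4^{-k}\le\varepsilon\eta$.
\item Run the machine with the choice $n$ until $k$ tiles have been produced. If it halts earlier, reject $n$.
\item Extend these tiles to an eventually periodic word $w'$, and compute $F_n=\Pi F(w')+\varepsilon G\in E$.
\item If $\ell_n(F_n)\le0$, reject $n$. Otherwise return the answer of the supposed algorithm on $F_n$.
\end{enumerate}
This procedure always halts. If $n\in N_+$, then
\[
F_n=F(w^n)+\varepsilon(G+\Pi H),\qquad H=\bigl(F(w')-F(w^n)\bigr)/\varepsilon,\qquad|H|\le\eta .
\]
So $F_n\in\Cf$ and $\ell_n(F_n)>0$, and $n$ is accepted. If $n\in N_-$ and the supposed algorithm is called, then $F_n\notin\CC$ by \eqref{no}, and $n$ is rejected. We have separated $N_+$ from $N_-$ by a decidable set. This contradiction proves (i).

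\medskip\noindent{\bf Step 4: the cones are not semialgebraic.}
If $\CC$ were semialgebraic, so would be
\[
\{t\in\R:\ \text{some }F\in\CC\text{ has }L(F)=0\text{ and }M(F)=(1,t,t,t^2,t^2,t^2)\}.
\]
For such a $t$, Lemma \ref{words}(d) gives a probability with $\int(U-t)^2d\nu=0$. The set therefore lies in the range of $U$, which has empty interior. It contains the infinitely many numbers $U(w^n)$, $n\in N_+$. No semialgebraic subset of $\R$ has both properties. The same argument applies to $\Cf$, and (ii) follows.

\medskip\noindent{\bf Step 5: finite webs do not suffice.}
For a rational loading $F$, the existence of a supporting web in $\Omega$ with $k$ wires is a first-order statement. Membership in $\Cf$ can thus be confirmed by trying $k=1,2,\dots$.

If $F\notin\CC$, some field $u$ violates \eqref{dual}. After adding a small positive multiple of the identity map and approximating in $C^1$, we may take it to be a polynomial with rational coefficients. For such a field the violation is again a first-order statement, so $F\notin\CC$ can also be confirmed by a search. If the two cones had the same rational points, running both searches in parallel would contradict (i). This proves (iii).
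\end{proof}

\section{Conclusions}

The principle that unloaded nodes are unnecessary remains valid in the presence of obstacles, provided the reentrant points of the region are counted among the terminals. It holds for every compact region and for distributed as well as concentrated forces.

Its consequences depend on the dimension. A polygon has finitely many reentrant points, and with point forces the obstacle problem is the linear program \eqref{LP}. A polyhedron has reentrant edges, along which the position of a wire can store an unlimited amount of information. The exact problem is then undecidable, already for one prism and one set of terminals. The prism is specially designed, and the loadings used in the proof lie on the face $L=0$ of the cone $\CC$. Theorem \ref{undec} therefore does not exclude approximate methods, for which Theorem \ref{main} suggests placing the candidate nodes on the reentrant edges only.

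\end{document}
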